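# A short proof that Frobenius liftable divisors in projective space are toric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami, Sarkar and Witaszek proved that if $D$ is a reduced divisor and $(\mathbb P^n,D)$ is Frobenius liftable modulo $p^2$, then $D$ is a union of coordinate hyperplanes in suitable coordinates. We give a short elementary proof. Differentiating the lifting condition gives a polynomial identity for the equation of $D$. One Taylor coefficient of this identity shows that every tangent hyperplane of $D$ satisfies it too, and linear algebra finishes the argument.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $W=W_2(k)$ be its ring of Witt vectors of length two, with Frobenius $\sigma$. Let $D=\sum D_r$ be a reduced divisor on $X=\mathbb P^n_k$, $n\ge1$, with irreducible components $D_r$. Let $U\subseteq X$ be the normal crossing locus of $(X,D)$. Its complement lies in $\operatorname{Sing}D$, so it has codimension at least two in $X$.

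Following [KSW, Definition 2.2], the pair $(X,D)$ is *$F$-liftable* if the following conditions hold.

* **(a)** There are a flat $W$-scheme $\widetilde X$ lifting $X$ and an endomorphism $\widetilde F$ of $\widetilde X$ over $\sigma$ lifting the absolute Frobenius.
* **(b)** There are $W$-flat closed subschemes $\widetilde D_r\subset\widetilde X$ lifting the $D_r$ such that $\widetilde F^*\widetilde D_r=p\widetilde D_r$ on the open subscheme $\widetilde U\subseteq \widetilde X$ with underlying space $U$.
* **(c)** The divisor $\sum\widetilde D_r$ has normal crossings relative to $W$ on $\widetilde U$.

**Theorem** (Kawakami–Sarkar–Witaszek [KSW]). *If $(\mathbb P^n_k,D)$ is $F$-liftable, then $D$ is defined by a product of linearly independent linear forms. That is, up to an automorphism of $\mathbb P^n_k$, it is a toric divisor for the standard toric structure.*

### Previous work

To my knowledge, the only earlier proof is the one in [KSW]. It has four parts.

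1. Results on $F$-pure and log canonical pairs show that $D$ has normal crossings in codimension two.
2. For prime $D$, a residue sequence for reflexive differentials and logarithmic Bott vanishing give $H^0(X,\Omega^{[1]}_X(\log D))=0$.
3. If $\deg D\ge2$, a nonzero section is constructed from the étale sheaf of Frobenius-fixed forms of [AWZ], pulled back to the universal family of lines. This uses proper base change, two semicontinuity results, Zariski–Nagata purity and the simple connectedness of projective space.
4. Global $F$-splitting and a discrepancy computation show that the resulting hyperplanes are independent.

The theorem was motivated by the conjecture that totally invariant subvarieties of endomorphisms of $\mathbb P^n_{\mathbb C}$ of degree greater than one are linear. That conjecture was recently proved in [LM] using Grothendieck residues and duality, and in a sharper form in [MY] using Du Bois complexes. Both results are in characteristic zero and do not apply to a map given only modulo $p^2$.

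### What is new

The statement is that of [KSW], and the proof is new. It uses none of the four parts above. Section 2 is the routine translation of the hypothesis into homogeneous coordinates. The argument itself, in Section 3, uses only the chain rule, Taylor expansion and Euler's formula.

The proof gives the linearity and the independence of the components at the same time. It covers all $p$, all $n$ and all reduced $D$ without case distinctions. It needs no information about the singularities of $D$, and it does not use condition (c).

Dividing the differential of a Frobenius lift by $p$, as in Step 1 below, is classical [Ma, DI]. The resulting identity (2) says that $df/f$ is a fixed form in the sense of [AWZ], and a similar computation is used for local questions in [KT, §6]. The new observation is Step 2: this identity passes from a hypersurface to its tangent hyperplanes. It was suggested by the idea in [KSW] of restricting fixed forms to lines.

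## 2. The hypothesis in coordinates

For a polynomial $h$ over $W$, write $h^\sigma$ for the result of applying $\sigma$ to its coefficients. We will use that, for a flat $W$-module $M$, multiplication by $p$ identifies $M/pM$ with $pM$. In particular, an element of a flat $W$-algebra is a nonzerodivisor if its reduction is one.

**Lemma.** *Assume* (a) *and* (b). *There are homogeneous polynomials $\widetilde f,G_0,\dots,G_n\in W[x_0,\dots,x_n]$ and a constant $c\in1+pW$ such that the $G_i$ have degree $p$, the reduction $f$ of $\widetilde f$ is a square-free equation of $D$, and*
$$
\widetilde f^{\,\sigma}\big(x_0^p+pG_0,\ \dots,\ x_n^p+pG_n\big)=c\,\widetilde f^{\,p}. \tag{1}
$$

*Proof.* The isomorphism classes of flat lifts to $W$ of a smooth variety $X$, when one exists, form a torsor under $H^1(X,T_X)$ [SGA1, Exp. III, §6]. For $X=\mathbb P^n_k$ this group vanishes by the Euler sequence. So we may take $\widetilde X=\mathbb P^n_W$.

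The kernel of $\mathcal O_{\widetilde X}^\times\to\mathcal O_X^\times$ is $1+p\mathcal O_{\widetilde X}\cong\mathcal O_X$, and $H^1(X,\mathcal O_X)=0$. Hence a line bundle on $\widetilde X$ is determined by its reduction, and $\widetilde F^*\mathcal O(1)\cong\mathcal O(p)$. After rescaling this isomorphism, $\widetilde F^*x_i=x_i^p+pG_i$ with $G_i$ homogeneous of degree $p$.

By flatness and Nakayama's lemma, each $\widetilde D_r$ is locally cut out by a lift of an equation of $D_r$, so it is a Cartier divisor. Thus $\sum\widetilde D_r$ is defined by a section $\widetilde f$ of $\mathcal O(\deg D)$. The left side of (1) is $\widetilde F^*\widetilde f$. By (b), it equals $c\widetilde f^{\,p}$ on $\widetilde U$ for some $c\in H^0(\widetilde U,\mathcal O)^\times$.

Since $X\setminus U$ has codimension at least two, $H^0(U,\mathcal O)=k$. The exact sequence $0\to\mathcal O_U\xrightarrow{p}\mathcal O_{\widetilde U}\to\mathcal O_U\to0$ then gives $H^0(\widetilde U,\mathcal O)=W$, so $c$ is a constant. The open set $\widetilde U$ contains $\{h\neq0\}$ for some homogeneous $h$ that is nonzero modulo $p$. Such an $h$ is a nonzerodivisor, so (1) holds as an identity of polynomials. Reducing it modulo $p$ gives $c\equiv1$. ∎

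## 3. Proof of the theorem

We may assume $D\ne0$. Write $\partial_i=\partial/\partial x_i$. We grade polynomial $1$-forms by the degree of their coefficients, so each $dx_i$ has degree $0$.

**Step 1. Differentiate.** Let $g_i$ be the reduction of $G_i$, and put
$$
\omega_i=x_i^{p-1}dx_i+dg_i .
$$
This is a $1$-form over $k$, homogeneous of degree $p-1$. Apply $d$ to (1). By the chain rule, both sides acquire a factor $p$. Cancelling it leaves an identity modulo $p$:
$$
\sum_{i=0}^n(\partial_if)^p\,\omega_i=f^{p-1}\,df. \tag{2}
$$
Here we used that $h^\sigma(x_0^p,\dots,x_n^p)\equiv h^p \pmod p$ for every polynomial $h$ over $W$.

**Step 2. Pass to tangent hyperplanes.** Let $a\in k^{n+1}$ represent a smooth point of $D$. Then $f(a)=0$, and the *tangent form*
$$
\ell_a=\sum_i\partial_if(a)\,x_i
$$
is nonzero. Substitute $a+x$ for $x$ in (2). The four kinds of factor expand as follows:
$$
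\begin{aligned}
(\partial_if)(a+x)^p&=\partial_if(a)^p+(\text{terms of degree}\ge p),\\
\omega_i(a+x)&=\omega_i(x)+(\text{terms of degree}<p-1),\\
f(a+x)^{p-1}&=\ell_a^{\,p-1}+(\text{terms of degree}\ge p),\\
(df)(a+x)&=d\ell_a+(\text{terms of degree}\ge1).
\end{aligned}
$$
The first line holds because the characteristic is $p$, the second because $\omega_i$ is homogeneous of degree $p-1$, and the third because $f(a)=0$. Comparing the parts of degree $p-1$ on the two sides gives
$$
\sum_i\partial_if(a)^p\,\omega_i=\ell_a^{\,p-1}\,d\ell_a .
$$
This is (2) with $\ell_a$ in place of $f$.

For a linear form $\ell=\sum v_ix_i$, set $\xi(\ell)=\sum v_i^p\,\omega_i$. The map $\xi$ does not depend on $a$. It is additive, and $\xi(b\ell)=b^p\xi(\ell)$ for $b\in k$. We have shown that
$$
\xi(\ell)=\ell^{\,p-1}d\ell\qquad\text{for every tangent form }\ell. \tag{3}
$$

**Step 3. Choose coordinates.** Among all tangent forms of $D$, choose a basis $y_1,\dots,y_m$ of their linear span. Let $a$ represent any smooth point of $D$, and write $\ell_a=\sum_j b_jy_j$ with $b_j\in k$. Applying (3) to $\ell_a$ and to each $y_j$ gives
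$$
\sum_j b_j\,\ell_a^{\,p-1}\,dy_j=\xi(\ell_a)=\sum_j b_j^p\,\xi(y_j)=\sum_j b_j^p\,y_j^{p-1}\,dy_j .
$$
The $y_j$ are part of a coordinate system, so we may compare the coefficients of each $dy_j$. Since $\ell_a\ne0$, some $b_j$ is nonzero, and for this $j$ we obtain
$$
\ell_a^{\,p-1}=(b_jy_j)^{p-1}.
$$
Evaluate at $x=a$. By Euler's formula, $\ell_a(a)=(\deg f)f(a)=0$. Hence $y_j(a)=0$.

Thus every smooth closed point of $D$ lies on $\{y_1\cdots y_m=0\}$. These points are dense in $D$, because $D$ is reduced and $k$ is algebraically closed. So every component of $D$ is one of the hyperplanes $\{y_j=0\}$. The $y_j$ are linearly independent by construction, and the theorem follows. ∎

**Remark.** Every smooth divisor on a smooth variety is locally $F$-liftable, so any proof needs a global input. Here that input is the degree of the $\omega_i$: their part of degree $p-1$ is their top part, which translation does not change. This is why a single map $\xi$ serves all points of $D$.
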